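# SHORT PROOFS FOR QUANTILE PYRAMIDS

Claude

*Autonomous unpublished manuscript*

A quantile pyramid builds a random distribution by drawing its median, then its quartiles, and so on. We give elementary proofs of the results of Hjort and Walker on these priors. Kullback–Leibler support follows from one deterministic inequality, and Hellinger consistency with $o(n)$ cells from Scheffé's lemma and a binomial tail bound. Existence and absolute continuity need only monotonicity and orthogonality. A single Taylor expansion gives the normal limit of the pseudo-posterior together with a bound on its tails.

*AMS subject classifications.* 62G20, 62F15.

*Key words and phrases.* Bernshteĭn–von Mises theorem, consistency, Kullback–Leibler support, random quantiles, substitute likelihood.

**1. Introduction and summary.** A Pólya tree assigns random masses to a given system of intervals; see Ferguson (1974). Hjort and Walker (2009), henceforth HW, apply this scheme to the quantile function $Q$ instead of the distribution function $F$. The likelihood then involves the inverse of the object being modeled, and in practice the construction must be stopped at a finite level. A large-sample theory has to deal with both the inversion and the truncation.

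HW state six propositions and single out none as a theorem. We take their main theorem to be the pair of Propositions 3.1 and 7.1: under three conditions the true density lies in the Kullback–Leibler support of the prior, and the truncated posteriors are Hellinger consistent. The other four propositions, on existence and on the normal limit, are proved here as well. No result of HW is used in any proof.

Rodrigues, Dortet-Bernadet and Fan (2019) extend support and consistency to quantile regression, under the conditions of HW. An and MacEachern (2023) prove existence by noting that distributions which share many quantiles are close in the Lévy metric. Simensen, Christensen and Hjort (2025) prove consistency of a Bayesian histogram estimator whose cut points lie on a prescribed grid, a restriction that pyramids do not have.

The main simplification is to work with one realization of $Q$ at a time. For support, a pointwise bound replaces HW's auxiliary condition (B0) and the argument built on it. For consistency, each truncated density is compared with its own untruncated version, and no entropy theorem is needed. For existence, we dispense with tightness, Prokhorov's theorem, martingale convergence and the theorem of Kraft (1964).

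Section 2 constructs the prior. Sections 3 and 4 prove the main theorem. Section 5 treats the normal limit, under regularity conditions that HW leave implicit, and Section 6 contains some remarks.

We use the following standard facts. For probability densities $g,h$ on $[0,1]$, write
$$D(g,h)=\int g\log(g/h),\qquad d(g,h)=\int(h-g)^+=\tfrac12\int|g-h|.$$

- *Pinsker's inequality:* $d(g,h)\le\{D(g,h)/2\}^{1/2}$; see Tsybakov (2009), Lemma 2.5.
- *Scheffé's lemma:* if probability densities converge a.e. to a probability density, they converge in $L^1$.
- *Lebesgue's differentiation theorem:* if $g$ is integrable, then for a.e. $x$ its averages over intervals containing $x$ tend to $g(x)$ as the intervals shrink.
- *Binomial tails* (Chernoff, 1952; Hoeffding, 1963): if $N$ is binomial $(n,p)$, each of the events $N/n\ge p+\varepsilon$ and $N/n\le p-\varepsilon$ has probability at most $e^{-2n\varepsilon^2}$. Also $\Pr\{|N-np|>\varepsilon np\}\le2e^{-\varepsilon^2np/3}$ for $0<\varepsilon\le1$.

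**2. Existence and absolute continuity.** Put $Q(0)=0$ and $Q(1)=1$. At level $m=1,2,\ldots$, define
$$Q\Big(\frac j{2^m}\Big)=(1-V_{m,j})\,Q\Big(\frac{j-1}{2^m}\Big)+V_{m,j}\,Q\Big(\frac{j+1}{2^m}\Big),\qquad j=1,3,\ldots,2^m-1,$$
where the $V_{m,j}$ are random variables in $[0,1]$. Let $Q_m$ interpolate linearly between the values at the multiples of $2^{-m}$. Write $q_m$ for its slope, $\Delta_m$ for its largest increment between neighboring grid points, and $\mathcal F_m$ for the $\sigma$-field generated by the first $m$ levels.

2.1. *A continuous limit.* The first result is HW's Proposition 2.1, with almost sure convergence. Its proof is the observation of An and MacEachern (2023), applied to $Q$ in the uniform metric.

PROPOSITION 2.1. *If $\Delta_m\to0$ in probability, then with probability 1, $Q_m$ converges uniformly to a continuous quantile function $Q$.*

PROOF. For $m'\ge m$, the functions $Q_m$ and $Q_{m'}$ are nondecreasing and agree on the grid of level $m$. Hence $\sup|Q_{m'}-Q_m|\le\Delta_m$. Since $\Delta_m$ is nonincreasing, it tends to zero almost surely, so $Q_m$ is a Cauchy sequence in $C[0,1]$. □

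2.2. *An absolutely continuous limit.* We keep the second-moment bound of Kraft and HW, but apply it in the variable $y$ of the quantile function. There the successive corrections are layers of a Haar series, as in the product formula of Fefferman, Kenig and Pipher (1991).

PROPOSITION 2.2. *Suppose $\mathrm E\{(2V_{m,j}-1)^2\mid\mathcal F_{m-1}\}\le b_m$ for all $m,j$, where the constants $b_m$ have a finite sum. Then with probability 1, $q_m$ converges a.e. and in $L^2[0,1]$ to a function $q$, and $Q_m(y)\to Q(y)=\int_0^yq$ uniformly.*

PROOF. On the dyadic interval of level $m-1$ with midpoint $j/2^m$, the function $q_{m-1}$ is constant, and $q_m-q_{m-1}$ equals $\pm(2V_{m,j}-1)q_{m-1}$ on the two halves. So $q_m-q_{m-1}$ is orthogonal in $L^2[0,1]$ to all the earlier slopes, and
$$\mathrm E\|q_m\|^2=\mathrm E\|q_{m-1}\|^2+\mathrm E\|q_m-q_{m-1}\|^2\le(1+b_m)\,\mathrm E\|q_{m-1}\|^2.$$
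These expectations are therefore bounded, which gives $\sum_m\|q_m-q_{m-1}\|^2<\infty$ almost surely. The orthogonal series converges in $L^2$, and integration gives the uniform limit of $Q_m$. Finally, $q_m$ is the average of $q$ over the intervals of level $m$, so $q_m\to q$ a.e. □

If $V_{m,j}$ has conditional mean within $\delta_m$ of $\frac12$ and conditional variance at most $\sigma_m^2$, we may take $b_m=4(\delta_m^2+\sigma_m^2)$. This covers Propositions 2.2 and 2.3 of HW together, and weakens their requirement $\sum\delta_m<\infty$ to $\sum\delta_m^2<\infty$.

**3. Kullback–Leibler support.** Let $\Pi$ be the law of $Q$. Here and in Section 4 we assume, as HW do, that $Q$ and $F=Q^{-1}$ are almost surely absolutely continuous, with derivatives $q$ and $f$. The same is assumed of the true quantile and distribution functions $Q_0$ and $F_0$. All these maps then preserve null sets, and the chain rule gives
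$$f(x)=1/q(F(x)),\qquad f_0(x)=1/q_0(F_0(x))\qquad\text{a.e.}\tag{1}$$
In particular $f>0$ a.e. The three conditions of HW are as follows.

(A) $\Pi\{D(q,q_0)<\varepsilon\}>0$ for every $\varepsilon>0$.

(B) Given $\delta>0$, there is an $\varepsilon>0$ such that $\int_0^1\log\{q_0(\tau(u))/q_0(u)\}\,du<\delta$ whenever $\tau$ maps $[0,1]$ into itself with $\sup_u|\tau(u)-u|<\varepsilon$.

(C) $f_0\le K$ for a finite constant $K$.

PROPOSITION 3.1. *Under* (A)–(C), *$\Pi\{D(f_0,f)<\delta\}>0$ for every $\delta>0$.*

PROOF. Fix $Q$, and put $D=D(q,q_0)$, $d=d(q,q_0)$ and $\tau=F\circ Q_0$. By (1) and (C),
$$f_0(x)\log\frac{f_0(x)}{f(x)}\le K\log^+\frac{q(F(x))}{q_0(F(x))}+f_0(x)\log\frac{q_0(F(x))}{q_0(F_0(x))}.$$
Integrate, with $x=Q(u)$ in the first term on the right and $x=Q_0(u)$ in the second. Since $q\log(q_0/q)\le q_0-q$, we have $\int q\log^+(q/q_0)\le D+d$. Hence
$$D(f_0,f)\le K(D+d)+\int_0^1\log\frac{q_0(\tau(u))}{q_0(u)}\,du.\tag{2}$$
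If $v=\tau(u)$, then $u=F_0(Q(v))$, so
$$|\tau(u)-u|=|F_0(Q_0(v))-F_0(Q(v))|\le K|Q_0(v)-Q(v)|\le Kd.$$
As $d\le(D/2)^{1/2}$, condition (B) makes the right side of (2) less than $\delta$ whenever $D$ is small enough. By (A), this event has positive probability. □

The splitting of $\log(f_0/f)$ into two terms comes from HW. The bound on the positive part of a log-likelihood ratio is classical; compare Barron (1986).

**4. Consistency of the truncated pyramids.** Let $X_1,X_2,\ldots$ be independent with density $f_0$, and let $\widehat F_n$ be their empirical distribution. We use the same symbol for a distribution function and its measure.

At sample size $n$, stop the pyramid at a level $m_n$ and put $k_n=2^{m_n}$. The resulting density $g_n$ is the histogram giving mass $1/k_n$ to each cell $(Q((j-1)/k_n),Q(j/k_n)]$. In other words, $g_n$ is the average of $f$ over each cell. The posterior probability of an event $A$ is
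$$\int_AR_n\,d\Pi\Big/\int R_n\,d\Pi,\qquad\text{where }R_n=\prod_{i=1}^n\frac{g_n(X_i)}{f_0(X_i)}.$$

HW's argument covers the possible histograms by finitely many small Hellinger balls, but no such cover exists. Already with two cells, the histograms with medians $2^{-1},2^{-2},\ldots$ are at $d$-distance at least $\frac14$ from one another. We follow instead the numerator and denominator scheme of Schwartz (1965), with a test on a fixed grid of the kind studied by Barron (1989).

PROPOSITION 4.1. *Assume* (A)–(C), *or merely* (C) *and the conclusion of Proposition 3.1. If $k_n\to\infty$ and $k_n/n\to0$, then with probability 1 the posterior mass outside any Hellinger neighborhood of $f_0$ tends to zero exponentially fast.*

PROOF. Since $\int(\sqrt g-\sqrt{f_0})^2\le2d(g,f_0)$, it suffices to treat $A_n=\{d(g_n,f_0)>3\varepsilon\}$ for a fixed $\varepsilon>0$. Put $c=\varepsilon^2/4$.

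*The denominator.* Fix $Q$ with $D(f_0,f)<c$. The ratio $f/g_n$ is a probability density on $[0,1]$, because its integral over each cell is the length of that cell. The cells shrink, so $f/g_n\to1$ a.e. Scheffé's lemma and (C) give
$$\rho_n=\int f_0\,\frac f{g_n}\to1.$$
By Markov's inequality, $\prod_{i\le n}(f/g_n)(X_i)$ exceeds $e^{nc}$ with probability at most $(\rho_ne^{-c})^n$, which is summable. By the strong law, $\prod_{i\le n}(f/f_0)(X_i)\ge e^{-nc}$ eventually. Thus almost surely $R_n\ge e^{-2nc}$ for all large $n$. Fubini's theorem and Fatou's lemma yield
$$\liminf_n\,e^{2nc}\int R_n\,d\Pi\ge\Pi\{D(f_0,f)<c\}>0\qquad\text{a.s.}\tag{3}$$

*The numerator.* Divide $[0,1]$ into $r_n=\lceil\sqrt{nk_n}\,\rceil$ bins of equal length, so that $k_n/r_n\to0$ and $r_n/n\to0$. Let $\bar f_n$ be the average of $f_0$ over each bin; then $\bar f_n\to f_0$ in $L^1$. Let $E_n$ be the event that $\widehat F_n(S)\ge F_0(S)-\varepsilon$ for every union $S$ of bins. Its complement has probability at most $2^{r_n}e^{-2n\varepsilon^2}$, so almost surely $E_n$ occurs for all large $n$.

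Let $g$ be any histogram with $k_n$ cells and $d(g,f_0)>3\varepsilon$, and let $G$ be its distribution. It is constant on all but at most $k_n$ bins. Take $S$ to be the union of the bins on which $g$ is constant and smaller than $\bar f_n$. Then
$$F_0(S)-G(S)\ge\int(\bar f_n-g)^+-\frac{Kk_n}{r_n}\ge3\varepsilon-\int|f_0-\bar f_n|-\frac{Kk_n}{r_n}\ge2\varepsilon$$
for all $n$ beyond a threshold that does not depend on $g$. So $E_n$ implies $\widehat F_n(S)\ge G(S)+\varepsilon$, and has probability at most $e^{-2n\varepsilon^2}$ under sampling from $g$. By Fubini's theorem,
$$\mathrm E\Big[1_{E_n}\int_{A_n}R_n\,d\Pi\Big]\le e^{-2n\varepsilon^2}.$$
Markov's inequality and the Borel–Cantelli lemma now show that almost surely $\int_{A_n}R_n\,d\Pi\le e^{-n\varepsilon^2}$ for all large $n$. Together with (3), this makes the posterior probability of $A_n$ of order $O(e^{-n\varepsilon^2/2})$. □

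**5. Normal approximation to the pseudo-posterior.** Now fix the number $k$ of cells, with cut points $0=\theta_0<\theta_1<\cdots<\theta_k=1$. Let $\theta=(\theta_1,\ldots,\theta_{k-1})$ have prior density $\pi$, and let $N_j$ count the observations in $(\theta_{j-1},\theta_j]$. The pseudo-posterior density is proportional to $\pi L_n$, where
$$L_n(\theta)=\frac{n!}{N_1!\cdots N_k!}\,k^{-n}$$
is the substitute likelihood, which goes back to Jeffreys (1967). Write $\theta_j^0=Q_0(j/k)$ and $\widehat\theta_j=\widehat F_n^{-1}(j/k)$.

HW state their Proposition 8.1 for any pyramid prior, but their proof discards the prior factor and linearizes $F_0$ at the quantiles. The hypotheses below are the usual ones for these two steps. They cannot simply be omitted: if $\pi$ vanishes near $\theta^0$, then $\sqrt n(\theta-\widehat\theta)$ escapes to infinity.

PROPOSITION 5.1. *Suppose $\pi$ is continuous and positive at $\theta^0$, and $f_0$ is continuous at each $\theta_j^0$, with $a_j=f_0(\theta^0_j)>0$. Then with probability 1 the pseudo-posterior law of $\sqrt n(\theta-\widehat\theta)$ converges in total variation to the law of $(W^0(j/k)/a_j)_{1\le j<k}$, where $W^0$ is a Brownian bridge. Its mean tends to zero.*

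PROOF. *The likelihood.* Put $z_j=\sqrt n\{\widehat F_n(\theta_j)-j/k\}$, so that $z_0=z_k=0$ and $N_j-n/k=\sqrt n(z_j-z_{j-1})$. The function $\psi(s)=\log\Gamma(s+1)$ satisfies
$$\frac1{s+1}\le\psi''(s)=\sum_{i\ge1}\frac1{(s+i)^2}\le\frac1s.$$
Expand each $\psi(N_j)$ about $n/k$. The linear terms sum to zero, leaving the exact formula
$$L_n(\theta)=c_n\exp\Big\{-\frac12\sum_{j=1}^kw_j(z_j-z_{j-1})^2\Big\}.\tag{4}$$
Here $c_n$ does not depend on $\theta$, and $w_j=n\psi''(s_j)$ for some $s_j$ between $N_j$ and $n/k$. Always $w_j\ge n/(n+1)\ge\frac12$, and $w_j\to k$ if the $z_j$ stay bounded.

*The counts.* We use a grid argument in the manner of Bahadur (1966). Cut $[0,1]$ into $r=\lceil n^{2/3}\rceil$ intervals of $F_0$-mass $1/r$, and let $0<\varepsilon<1$. Outside an event of summable probability at most $2re^{-\varepsilon^2n/(3r)}$, each has empirical mass within $\varepsilon/r$ of $1/r$. Any interval $I$ consists of whole pieces and parts of at most two more. Hence almost surely, for every $\varepsilon$ and all large $n$,
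$$|\widehat F_n(I)-F_0(I)|\le\varepsilon F_0(I)+4/r\le\varepsilon\{F_0(I)+n^{-1/2}\}\quad\text{for all }I.\tag{5}$$
Fix a data sequence with this property and without ties. Then $|\widehat F_n(\widehat\theta_j)-j/k|\le1/n$ and $\widehat\theta\to\theta^0$. Write $\theta=\widehat\theta+t/\sqrt n$ and $y_j=\sqrt n\{F_0(\theta_j)-F_0(\widehat\theta_j)\}$. By (5), uniformly in $t$,
$$z_j=y_j+o(1)(1+|y_j|).\tag{6}$$

*The limit.* Let $h_n(t)=\pi(\theta)L_n(\theta)/c_n$, taken as zero unless the cut points are ordered within $(0,1)$. For fixed $t$ we have $y_j\to a_jt_j$, so (4) and (6) give
$$h_n(t)\to h(t)=\pi(\theta^0)\exp\Big\{-\frac k2\sum_{j=1}^k(a_jt_j-a_{j-1}t_{j-1})^2\Big\},$$
where $a_0t_0=a_kt_k=0$. This is a positive multiple of the asserted normal density.

Let $|t|=\max_j|t_j|$. Choose $a,\eta>0$ so that $\pi$ is bounded within $2\eta$ of $\theta^0$, and $f_0\ge a$ within $2\eta$ of each $\theta_j^0$. For large $n$, monotonicity of $F_0$ gives $|y_j|\ge a\min(|t_j|,\eta\sqrt n)$, and (6) gives $|z_j|\ge|y_j|/2-1$. Also $\sum_j(z_j-z_{j-1})^2\ge\max_jz_j^2/k$ by Cauchy–Schwarz. So (4) yields
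$$L_n(\theta)/c_n\le C\exp\{-b\min(|t|^2,\eta^2n)\}$$
for some constants $b,C>0$.

On $|t|\le\eta\sqrt n$, therefore, $h_n$ is dominated by a multiple of $e^{-b|t|^2}$. Its integral over the remaining region is at most $Cn^{(k-1)/2}e^{-b\eta^2n}$, and $|t|\le\sqrt n$ on its support. It follows that $\int(1+|t|)\,|h_n-h|\,dt\to0$. Normalizing proves both claims. □

HW's calculation concerns bounded $t$ only. Formula (4) replaces their use of Stirling's series and of weak convergence of the empirical process, and it also controls the remaining values of $t$.

**6. Concluding remarks.**

6.1. *Absolute continuity of $F$.* The inverse of an absolutely continuous function need not be absolutely continuous. The standing assumption on $\Pi$ in Section 3 does hold under Proposition 2.2, provided all $V_{m,j}$ lie in $(0,1)$.

To see this, write $q_m=\prod_{i\le m}(1+\xi_i)$, where $\xi_i=\pm(2V_{i,j}-1)$ on the halves of the intervals of level $i-1$. The $\xi_i$ are orthogonal and $\mathrm E\sum\|\xi_i\|^2\le\sum b_i$. As in Section 2.2, both $\sum\xi_i$ and $\sum\xi_i^2$ converge a.e., so $q>0$ a.e. Since a Borel set $B$ has length $\int_{F(B)}q$, the continuous increasing function $F$ maps null sets to null sets, and is thus absolutely continuous.

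6.2. *Scope.* Sections 3–5 make no use of the dyadic structure or of independence among the $V_{m,j}$. They apply to any prior on quantile functions that meets the stated assumptions, and to any integers $k_n$ and $k\ge2$. We have not addressed HW's conjecture of a Bernshteĭn–von Mises theorem for the whole quantile process as $k_n\to\infty$.

## REFERENCES

An, H. and MacEachern, S. N. (2023). A process of dependent quantile pyramids. arXiv:2306.02126.

Bahadur, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* **37** 577–580.

Barron, A. R. (1986). Entropy and the central limit theorem. *Ann. Probab.* **14** 336–342.

Barron, A. R. (1989). Uniformly powerful goodness of fit tests. *Ann. Statist.* **17** 107–124.

Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23** 493–507.

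Fefferman, R. A., Kenig, C. E. and Pipher, J. (1991). The theory of weights and the Dirichlet problem for elliptic equations. *Ann. of Math.* **134** 65–124.

Ferguson, T. S. (1974). Prior distributions on spaces of probability measures. *Ann. Statist.* **2** 615–629.

Hjort, N. L. and Walker, S. G. (2009). Quantile pyramids for Bayesian nonparametrics. *Ann. Statist.* **37** 105–131. arXiv:0902.4410.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Jeffreys, H. (1967). *Theory of Probability*, 3rd ed. Clarendon, Oxford.

Kraft, C. H. (1964). A class of distribution function processes which have derivatives. *J. Appl. Probab.* **1** 385–388.

Rodrigues, T., Dortet-Bernadet, J.-L. and Fan, Y. (2019). Pyramid quantile regression. *J. Comput. Graph. Statist.* **28** 732–746. arXiv:1606.05407.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* **4** 10–26.

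Simensen, O. H., Christensen, D. and Hjort, N. L. (2025). Random irregular histograms. arXiv:2505.22034.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.
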